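\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Hecke eigenvalues in Kiming's models]{The systems of Hecke eigenvalues in Kiming's models for Maass wave forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiming attached to a space $M_\lambda(N)$ of Maass forms on $\Gamma_1(N)$ a sequence of modules $W_{\lambda,m}$ of functions on the circle. His theorem says that a system of Hecke eigenvalues in $M_\lambda(N)$ either is algebraic over an explicit field, or occurs in $H^1(\Gamma_1(N),W_{\lambda,m})$ for an unspecified $m$. We take $W_{\lambda,m}$ to consist of the $C^1$ functions, since the original regularity condition is not preserved by the group. We then determine all systems of Hecke eigenvalues in these cohomology groups, for every $N$, $\lambda$ and $m$.

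In particular, the second alternative always holds, with $m=1$ for cusp forms and $m=2$ for Eisenstein series. A cusp form never appears for $m\ge3$, and it appears for $m=2$ if and only if it satisfies the Selberg and Ramanujan bounds. All the cohomology groups are infinite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

The following notation is in force throughout. The letters $N$ and $m$ denote natural numbers, and $p$ and $q$ denote primes not dividing $N$. We put $\Gamma:=\Gamma_1(N)$ and $G:=\SL_2(\R)$, and $\HH$ is the upper half plane. For a complex number $\lambda$ with $\re\lambda\ge0$ we put
$$
\kappa:=2m-1+\lambda,\qquad \delta:=\re\kappa\ge1,\qquad \sigma:=\frac{\delta-3}{2}=m-2+\frac{\re\lambda}{2}.
$$
By $M_\lambda(N)$ we mean the space of Maass forms of moderate growth on $\Gamma$ with Laplace eigenvalue $(1-\lambda^2)/4$. If $\Gamma\mat{1}{0}{0}{p}\Gamma$ is the disjoint union of the cosets $\Gamma\alpha_i$, the Hecke operator $T_p$ sends a form $F(z)$ to $p^{-1/2}\sum_iF(\alpha_iz)$. Let $\T$ be the polynomial algebra over $\C$ on the $T_p$. A system $\Phi=(\nu_p\mid p\nmid N)$ of complex numbers \emph{occurs} in a $\T$-module if some non-zero vector has eigenvalue $\nu_p$ under $T_p$ for every $p$.

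Let $V$ be the space of continuous functions $f$ on $\R^2\setminus\{0\}$ with $f(tv)=|t|^\kappa f(v)$ for $t\in\R^\times$. Let $W=W_{\lambda,m}$ be the subspace of $C^1$ functions. The group $\GL_2^+(\R)$ acts on both spaces by
$$
(f|\alpha)(v):=(\det\alpha)^{-(\kappa+1)/2}f(\alpha v).
$$
Restriction to unit vectors identifies their elements with functions on $\R/\pi\Z$, and the action becomes that of \cite[Definition 3]{K}. The main theorem of Kiming's paper \cite{K} asserts that, if $\Phi$ occurs in $M_\lambda(N)$, then either all $\nu_p$ are algebraic over $\Q(\lambda,\sqrt n,n^{\lambda/2}\mid n\ge1)$, or $\Phi$ occurs in $H^1(\Gamma,W_{\lambda,m})$ for some $m$. His motivation was the conjectured algebraicity of the $\nu_p$ for $\lambda=0$, and he tentatively conjectured that these cohomology groups are finite-dimensional.

Our definitions differ from the printed ones in two respects. First, in \cite{K} the elements of $W_{\lambda,m}$ are required to have a derivative with absolutely convergent Fourier series. That space is not stable under $\Gamma$. Indeed, stability would imply that composition with the circle map induced by $\mat{1}{1}{0}{1}$ preserves absolute convergence of Fourier series, and by the Beurling--Helson theorem \cite{BH} only affine maps do so. If one omits the requirement of absolute convergence from the tuples of continuous functions in \cite[Definition 2]{K}, the successive quotients of the filtration constructed there become exactly our spaces of $C^1$ functions. Secondly, the Laplace eigenvalue is written $1/4-\lambda^2$ in \cite{K}, but the Poisson kernel used there is a translate of $y^{(1+\lambda)/2}$ and has eigenvalue $(1-\lambda^2)/4$. The printed normalization is covered in the remarks at the end. We do not use the results of \cite{K}.

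Much is known about cohomology with coefficients in the analytic, smooth or distribution vectors of a principal series. We mention the work of Bunke and Olbrich \cite{BO}, of Deitmar and Hilgert \cite{DH}, and of Bruggeman, Lewis and Zagier \cite{BLZ}. There the coefficient module has the same Casimir eigenvalue as the forms it describes, which corresponds to $m=0$. The case $m\ge1$ is closer to Zagier's quantum modular forms \cite{Z}, on which Hecke operators were studied by Lee \cite{L}. Bettin and Drappeau \cite[Theorem 1.1]{BD} showed that a periodic quantum modular form of level one and weight $-\kappa$ inherits continuity from its period function, subject to a condition at the cusp, and inherits $r$ derivatives if $r<\delta/2$. Lemma \ref{l2} below is a variant of this for arbitrary level and without periodicity.

Here is an outline of our argument. Apart from a finite-dimensional Eisenstein summand, $H^1(\Gamma,W)$ is the module $Q:=(V/W)^\Gamma$. If $\delta<2$, the failure of $u\in Q$ to be differentiable is recorded by an eigendistribution of the geodesic flow on $\Gamma\backslash G$, and the automorphic spectrum governs $Q$. (These distributions resemble the finitely additive measures on horocycles of Bufetov and Forni \cite{BF}.) If $\delta>2$, then $u$ is determined by its singularities at the cusps, where the Hecke operators are built from dilations. In that range, approximate eigenvectors produce true eigenvectors for a great many systems that are not automorphic. The case $\delta=2$ is reached by a limiting argument.

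To state the results we need some terminology. We call $\Phi$ \emph{cuspidal} if it occurs in the cuspidal part of $L^2(\pm\Gamma\backslash G)$. These are the systems of the Maass cusp forms on $\Gamma$ of any eigenvalue and of the holomorphic cusp forms on $\Gamma$ of any even weight, unitarily normalized. We call $\Phi$ \emph{Eisenstein of exponent $s$} if
$$
\nu_p=\chi_1(p)p^{s}+\chi_2(p)p^{-s}\quad\text{for all }p,
$$
where $\chi_1,\chi_2$ are primitive Dirichlet characters, $\chi_1\chi_2$ is even, and the product of their conductors divides $N$. Given an even character $\chi$ modulo $N$, let $\beta_p$ be a root of $x^2-\nu_px+\chi(p)$ with $|\beta_p|\ge1$. For $t\ge0$ we call $\Phi$ \emph{$t$-bounded}, respectively \emph{$t$-pure}, if there is such a $\chi$ with $|\beta_p|\le p^t$, respectively $|\beta_p|=p^t$, for all $p$.

\begin{thm}\label{t1}
Let $\Phi$ be the system of eigenvalues of a Hecke eigenform $F\in M_\lambda(N)$.

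$(1)$ If $F$ is a cusp form, then $\Phi$ occurs in $H^1(\Gamma,W_{\lambda,1})$. It occurs in $H^1(\Gamma,W_{\lambda,2})$ if and only if $\re\lambda=0$ and $|\nu_p|\le2$ for all $p\nmid N$. It does not occur in $H^1(\Gamma,W_{\lambda,m})$ for any $m\ge3$.

$(2)$ If $F$ is not a cusp form, then $\Phi$ occurs in $H^1(\Gamma,W_{\lambda,m})$ if and only if either $m=2$, or $m=1$ and $\re\lambda=1$.
\end{thm}

This follows from a complete classification, in which $\Phi$ is not assumed to come from a Maass form.

\begin{thm}\label{t2}
A system $\Phi$ of complex numbers occurs in $H^1(\Gamma,W_{\lambda,m})$ if and only if at least one of the following holds.

$(a)$ $\Phi$ is Eisenstein of an exponent $s$ with $\re s\ge0$, and either $\sigma<\re s<\sigma+1$ or $s=m+\lambda/2$.

$(b)$ $\sigma<-1/2$ and $\Phi$ is cuspidal.

$(c)$ $-1/2\le\sigma\le0$ and $\Phi$ is $|\sigma|$-bounded.

$(d)$ $\sigma>0$ and $\Phi$ is $\sigma$-pure.

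\noindent In particular, $H^1(\Gamma,W_{\lambda,m})$ is always infinite-dimensional.
\end{thm}

\section{}
This section contains the proofs. After the preliminaries in \ref{s1}, we reduce to the module $Q$ in \ref{s2}. The range $\delta<2$ is treated in \ref{s3} and the range $\delta\ge2$ in \ref{s4}--\ref{s6}. The theorems are deduced in \ref{s7}.

\subsection{}\label{s1}
Put
$$
n(x):=\mat{1}{x}{0}{1},\quad n^-(x):=\mat{1}{0}{x}{1},\quad a(t):=\mat{e^{t/2}}{0}{0}{e^{-t/2}},\quad v_0:=\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right).
$$
Let $X$ and $Y$ be the left-invariant vector fields on $G$ generated by $n(x)$ and $n^-(x)$. For $f\in V$ and $x\in\R$ we write $f(x):=f(x,1)$, and $\infty$ is the direction of $(1,0)$. The $C^0$ and $C^1$ norms on the unit circle are denoted by $\|\cdot\|_0$ and $\|\cdot\|_1$. We put $\hgt(z):=\max_{\gamma\in\SL_2(\Z)}\im\gamma z$ and $\hgt(g):=\hgt(gi)$. The function $\log\hgt$ is $1$-Lipschitz on $\HH$, and $\hgt^t$ is integrable on $\Gamma\backslash G$ for $t<1$. On functions and distributions on $G$ we use the action
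$$
(\varphi|\alpha)(g):=(\det\alpha)^{-1/2}\varphi\big((\det\alpha)^{-1/2}\alpha g\big).
$$

Let $M$ be a right $\GL_2^+(\Q)$-module on which $-1$ acts trivially. Then $T_p$ acts on $M^\Gamma$ by $u\mapsto\sum_iu|\alpha_i$. It also acts on $H^1(\Gamma,M)$, compatibly with connecting homomorphisms \cite[\S1.1]{AS}. The diamond operators $\langle p\rangle$ form a finite abelian group commuting with $\T$. So if $\Phi$ occurs in $M^\Gamma$, we may choose the eigenvector so that $\langle p\rangle$ acts on it by $\chi(p)$, for an even character $\chi$ modulo $N$.

Let $E$ be the space of functions on $\pm\Gamma\backslash\SL_2(\Z)$, with the maximum norm. These are the even functions of the bottom row $(c,d)$ modulo $N$. Define isometries of $E$ by
$$
(\tau\ee)(c,d):=\ee(c,c+d),\quad (A_p\ee)(c,d):=\ee(c,pd),\quad (B_p\ee)(c,d):=\ee(pc,d).
$$
The orbits of $(c,d)\mapsto(c,c+d)$ are parametrized by $r=\gcd(c,N)$, $c/r\in(\Z/(N/r))^\times$ and $d\in(\Z/r)^\times$. Hence the fixed space $E^\tau$ has a basis of joint eigenvectors of the $A_p$ and $B_p$. The eigenvalues are $\chi_1(p)$ and $\chi_2(p)$, for exactly the pairs $(\chi_1,\chi_2)$ allowed in the definition of an Eisenstein system.

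To $u\in M^\Gamma$ we attach $\mathbf u:=(u|g)_{g\in\SL_2(\Z)}\in M\otimes E$. Then $\mathbf u|n(1)=\tau\mathbf u$, the operator $\langle p\rangle$ becomes $A_pB_p$, and $T_p$ becomes $S_p+L_p$, where
\begin{equation}\label{hecke}
S_p\mathbf u:=A_p\mathbf u\big|\mat{p}{0}{0}{1},\qquad L_p\mathbf u:=\sum_{j=0}^{p-1}B_p\mathbf u\big|\mat{1}{Nj}{0}{p}.
\end{equation}
To see this, write $\alpha_ig$ as an element of $\SL_2(\Z)$ times one of the displayed matrices, and note that the bottom row of $\alpha_ig$ is congruent to $p$ times that of $g$.

We shall use three standard facts.

(A) If $\Phi$ is cuspidal, then $\sum_p|\nu_p|^2p^{-t}\sim-\log(t-1)$ as $t\to1+$, by Rankin--Selberg theory and the bound $|\beta_p|\le p^{7/64}$ of \cite{KS}. Moreover $\Phi$ is not Eisenstein \cite{JS}. The series $\sum_p|\nu_p|^2/p$ diverges for Eisenstein systems too, since Dirichlet $L$-functions have no zeros on the line with real part $1$.

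(B) An Eisenstein system of exponent $s$, where $0\le\re s<1/2$, belongs to a non-constant Maass form on $\Gamma$ of eigenvalue $1/4-s^2$, namely a completed Eisenstein series \cite[\S4]{Y}. On $G$, this form and its left-invariant derivatives are $O(\hgt^{1/2+\re s+\varepsilon})$.

(C) Suppose that a smooth function on $\Gamma\backslash G$ and all its left-invariant derivatives are $O(\hgt)$. Then at each cusp it differs from its constant term by a rapidly decreasing function. Further, $L^2(\pm\Gamma\backslash G)$ is the sum of the cuspidal part, the constants, and the continuous part. On the last, $T_p$ with $p\equiv1\ (N)$ acts as multiplication by $p^{it}+p^{-it}$ in the spectral variable $t$, and so has no eigenvector. See \cite{B}, \cite{I}.

\begin{lem}\label{l1}
Let $H\colon\R_{>0}\to E^\tau$ be continuous and not identically zero, with $A_qH(qy)+B_qH(y/q)=\nu_qH(y)$ for all $q$. Suppose that $A_pH(py)=\beta H(y)$ for one $p$. Then $\Phi$ is Eisenstein of an exponent $s$ with $p^{\re s}=|\beta|$.
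\end{lem}

\begin{proof}
Taking a coordinate in a basis of joint eigenvectors, we may assume that $H$ is scalar, $A_q=\chi_1(q)$ and $B_q=\chi_2(q)$. Choose $s_0$ with $\chi_1(p)p^{s_0}=\beta$. Then $y^{-s_0}H(y)$ is a non-zero continuous function on the circle $\R_{>0}/p^\Z$. Let $y^{s-s_0}$ be a character with non-zero Fourier coefficient. Comparing this coefficient in the equation for $q$ gives $\nu_q=\chi_1(q)q^s+\chi_2(q)q^{-s}$.
\end{proof}

\subsection{}\label{s2}
If $v$ has irrational direction, then $\Gamma v$ accumulates at $0$. As $\delta>0$, it follows that $V^\Gamma=0$. Hence
$$
Q:=(V/W)^\Gamma
$$
embeds in $H^1(\Gamma,W)$ as a $\T$-module, $u$ being sent to the cocycle $\gamma\mapsto u|\gamma-u$.

Let $\xi\colon\Gamma\to W$ be a cocycle, so that $w*\gamma:=w|\gamma+\xi(\gamma)$ is an affine right action on $W$. It factors through the image of $\Gamma$ in $\mathrm{PSL}_2(\Z)$. Let $g\in\SL_2(\Z)$, and let $l$ be the width of the cusp $g\infty$. When working at this cusp we conjugate by $g$, and thus assume that the cusp is $\infty$ and that its stabilizer is generated by $n(l)$ up to sign. We call $\xi(n(l))(1,0)$ the \emph{residue} of $\xi$ at the cusp. The residues depend only on the class of $\xi$, and they vanish on $Q$.

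Suppose that all residues of $\xi$ vanish. At a given cusp we then have $\xi(n(l))(x)=b\sgn(x)|x|^{\kappa-1}+o(|x|^{\delta-1})$ for some $b$. So there is $w_0\in W$ with
$$
f:=w_0*n(l)-w_0=o(|x|^{\delta-1})\qquad(|x|\to\infty);
$$
for example, take $w_0=-b|x|^\kappa/(\kappa l)$ for large $|x|$. Choose $\rho_0\in C_c^\infty(\R)$ with $\sum_j\rho_0(x+jl)=1$, and put $\rho(x):=l^{-1}\int_{x-l}^x\rho_0$. For $y>2$ define
$$
P(x+iy):=\sum_{j\in\Z}\rho(x+jl)\,w_0*n(jl).
$$
The coefficients have sum $1$, and
\begin{equation}\label{Fx}
dP=F_x\,dx,\qquad F_x:=-l^{-1}\sum_j\rho_0(x+jl)\,f|n(jl).
\end{equation}
Do this for one cusp in each $\Gamma$-orbit. By a partition of unity on $\Gamma\backslash\HH$, and averaging over finite stabilizers, we extend $P$ to a smooth map $\HH\to W$ with $P(\gamma z)*\gamma=P(z)$ for $\gamma\in\Gamma$. Then
$$
\varphi(g):=\frac{d}{dt}\Big|_{t=0}P\big(ga(t)i\big)(gv_0)
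$$
is a $C^1$ function on $\pm\Gamma\backslash G$.

\begin{lem}\label{l2}
$(1)$ We have $X\varphi=O(\hgt^{\delta/2})$.

\noindent$(2)$ The integral
\begin{equation}\label{psi}
\psi(g):=\int_0^\infty\varphi\big(ga(-t)\big)e^{-\kappa t/2}\,dt
\end{equation}
converges locally uniformly and is $O(\hgt^{\delta/2})$. There is a unique $u\in V$ with $\xi(\gamma)=u|\gamma-u$ for all $\gamma$, and $\psi(g)=u(gv_0)+P(gi)(gv_0)$.

\noindent$(3)$ If $\delta>2$ and $f=0$ at every cusp, then $u\in W$.
\end{lem}

\begin{proof}
(1) It suffices to work at a cusp, with $g=\mat{a}{b}{c}{d}$ and $gi=x+iy$, where $0\le x\le l$ and $y>2$. Put $v:=gv_0=(b,d)$. We have $y=(c^2+d^2)^{-1}$, $a=xc+yd$ and $b=xd-yc$. Therefore $|v|\asymp y|c|+|d|$ and $|a|,|v|\ll y^{1/2}$. By \eqref{Fx},
$$
\varphi(g)=2cdy^2F_x(v).
$$
Since $f$ is $C^1$ and vanishes at $\infty$, Euler's relation gives $\partial_1f(v)\ll|v|^{\delta-2}|d|$, where $\partial_1,\partial_2$ are the partial derivatives in $v$. Thus
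\begin{gather*}
F_x(v)\ll|v|^{\delta-1}|d|,\qquad \partial_1F_x(v)\ll|v|^{\delta-2}|d|,\\
\partial_2F_x(v)\ll|v|^{\delta-1},\qquad \partial_xF_x(v)\ll|v|^{\delta-2}d^2.
\end{gather*}
For the last bound, note that $\sum_j\rho_0'(x+jl)=0$, so that $\partial_xF_x$ is a combination of the differences $f|n(jl)-f$.

Now $Xb=a$, $Xc=0$, $Xd=c$ and $|Xx|,|Xy|\le y$. So $X(cdy^2)\ll y$ and $X(F_x(v))\ll|v|^{\delta-2}$. As $cdy^2\ll y^{1/2}|v|$, we obtain $X\varphi\ll y^{1/2}|v|^{\delta-1}\ll y^{\delta/2}$.

(2) The same formulas give $\varphi(g)\ll yd^2|v|^\delta$. Since $f=o(|x|^{\delta-1})$, the implied constant tends to $0$ with $|d|/|v|$. Treating $|v|\le y^{1/4}$ and $|v|>y^{1/4}$ separately, we find
$$
|\varphi(g)|\le\varepsilon(y)\,yd^2\,y^{\delta/2},
$$
with $\varepsilon(y)$ decreasing to $0$.

For any $g\in G$, the function $\Lambda(t):=(e^{-t}\hgt(ga(-t)))^{\delta/2}$ is non-increasing. While $ga(-t)$ is in a cusp we have $\Lambda'=-\delta yd^2\Lambda$, where $y$ and $d$ now belong to $ga(-t)$. So for $y_0\ge2$, the part of \eqref{psi} where the height exceeds $y_0$ is at most $\varepsilon(y_0)\Lambda(0)/\delta$, even with absolute values inside the integral. Elsewhere the integrand is $O_{y_0}(e^{-\delta t/2})$. This proves the convergence and the bound.

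With $v=gv_0$, the definition of $\varphi$ gives
$$
\psi(g)-P(gi)(v)=-\lim_{t\to\infty}P\big(ga(-t)i\big)(v).
$$
We claim that this depends only on $v$, that is, it does not change when $g$ is replaced by $gn^-(x)$. The points $ga(-t)i$ and $gn^-(x)a(-t)i$ are at distance $O(e^{-t})$. If $v$ has irrational direction, their height is bounded along a sequence $t\to\infty$. Along this sequence the $1$-form $dP(v)$ is $O(e^{-\delta t/2})$ near these points, by equivariance and homogeneity. This proves the claim for such $v$, and by continuity for all $v$.

Call the resulting continuous function $u(v)$. Replacing $g$ by $\pm ga(t)$ shows that $u\in V$. The $\Gamma$-invariance of $\psi$ says that $u|\gamma-u=\xi(\gamma)$. Uniqueness follows from $V^\Gamma=0$.

(3) Here $\varphi$ has compact support modulo $\Gamma$. Applying $X$ to the integrand of \eqref{psi} gives $(X\varphi)(ga(-t))e^{(1-\kappa/2)t}$. So $X\psi$ exists and is continuous. Thus $u(gn(x)v_0)$ is $C^1$ in $x$ for every $g$.
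\end{proof}

\begin{prop}\label{p1}
There is a decomposition $H^1(\Gamma,W)=Q\oplus\mathcal E$ of $\T$-modules. The systems occurring in $\mathcal E$ are exactly the Eisenstein systems of exponent $m+\lambda/2$.
\end{prop}

\begin{proof}
By Lemma \ref{l2}, $Q$ is the common kernel of the residues. Let $\mathcal E$ be the span of the absolutely convergent Eisenstein series attached to the cusps of $\Gamma$ at the parameter $1+\kappa/2$. The coefficients of $y^{1+\kappa/2}$ in the constant terms identify $\mathcal E$ with $E^\tau$. By \eqref{hecke}, $T_p$ becomes $p^sA_p+p^{-s}B_p$ with $s=m+\lambda/2$.

We map $\mathcal E$ to cohomology by a Green's form, as in \cite{BLZ}. The $W$-valued function
$$
R(z)(v_1,v_2):=\big(|v_1-zv_2|^2/\im z\big)^{\kappa/2}
$$
has the same Laplace eigenvalue as the elements $F$ of $\mathcal E$, and $R(\alpha z)|\alpha=(\det\alpha)^{-1/2}R(z)$. With $\star$ the Hodge star, $F\mapsto F\,{\star dR}-R\,{\star dF}$ is therefore a $\T$-linear map to the closed $\Gamma$-equivariant $W$-valued $1$-forms on $\HH$. Composing with the connecting homomorphism given by the Poincar\'e lemma, we get a $\T$-linear map $\mathcal E\to H^1(\Gamma,W)$.

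Up to sign, the residue at a cusp is the integral of the form, evaluated at $(1,0)$, over a closed horocycle. As $R(z)(1,0)=y^{-\kappa/2}$, it equals $\pm l(1+\kappa)$ times the coefficient of $y^{1+\kappa/2}$ in $F$. So $\mathcal E$ maps isomorphically onto a complement of $Q$.
\end{proof}

\subsection{}\label{s3}
In this subsection $\delta<2$, that is, $\sigma<-1/2$.

\begin{prop}\label{p2}
If $\Phi$ is cuspidal, or Eisenstein of an exponent $s$ with $0\le\re s<\sigma+1$, then $\Phi$ occurs in $Q$.
\end{prop}

\begin{proof}
There is a smooth non-constant eigenfunction $\varphi$ on $\pm\Gamma\backslash G$ with system $\Phi$ which, together with its left-invariant derivatives, is $O(\hgt^\theta)$ for some $0\le\theta<\delta/2$. In the Eisenstein case this is (B). Put $\varphi_k(g):=\int_0^1\varphi(n(x)g)e^{-2\pi ikx}dx$. Since $\Gamma$ and the $n(x)$ generate $G$, there is $k\ne0$ with $\varphi_k\ne0$. After a right translation, $\varphi_k(1)\ne0$.

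We may replace $\varphi$ by $\int\varphi(gn(x))\eta(x)dx$ with $\eta$ a Schwartz function. This multiplies $\varphi_k(a(t))$ by $\int\eta(x)\exp(2\pi ike^tx)dx$, which can be any function of $t$ in $C_c^\infty(\R)$. So we may assume that $\varphi_k(a(t))$ has compact support in $t$ and that
$$
I:=\int_\R\varphi_k(a(-t))e^{-\kappa t/2}dt\ne0.
$$

Define the continuous function $\psi$ by \eqref{psi}, and define $\Psi\colon\HH\to V$ by $\Psi(gi)(gv_0):=\psi(g)$. For $v=gv_0$ we have
$$
\Psi\big(gn^-(x)a(t)i\big)(v)=e^{\kappa t/2}\psi\big(gn^-(x)a(t)\big).
$$
The derivatives of this with respect to $t$ and $x$ at $(0,0)$ are
$$
\varphi(g)\qquad\text{and}\qquad\int_0^\infty(Y\varphi)\big(ga(-t)\big)e^{-t-\kappa t/2}dt .
$$
Both are $C^1$ on $G$, because a further differentiation costs at most a factor $O(e^t)$ in the integrand. Hence the differential of $\Psi(z)(v)$ in $z$ is $C^1$ in $(z,v)$, and $\Psi(z)-\Psi(z')\in W$ for all $z,z'$. Also $\Psi(\gamma z)|\gamma=\Psi(z)$ for $\gamma\in\Gamma$, and $\sum_i\Psi(\alpha_iz)|\alpha_i=\nu_p\Psi(z)$. So $u:=\Psi(i)$ defines an element of $Q$ on which $T_p$ acts by $\nu_p$.

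Suppose that $u\in W$. Then $\psi$ is $C^1$. For $p\nmid k$, the Hecke equation gives
$$
\varphi_{pk}(a(-t))=\nu_pp^{-1/2}\varphi_k(a(\log p-t)).
$$
For large $p$, the $pk$-th Fourier coefficient of $\psi(n(x))$ is therefore $I\nu_pp^{-(\kappa+1)/2}$. Bessel's inequality for the derivative yields $\sum_p|\nu_p|^2p^{1-\delta}<\infty$, which contradicts (A).
\end{proof}

\begin{prop}\label{p3}
No other systems occur in $Q$.
\end{prop}

\begin{proof}
Let $u\in V\setminus W$ represent an eigenvector, and let $\varphi,\psi$ be attached to its cocycle as in \ref{s2}. By Lemma \ref{l2}, both $\psi$ and $X\varphi$ lie in $L^1(\Gamma\backslash G)$. Hence so does
$$
J(g):=\int_0^\infty(X\varphi)\big(ga(t)\big)e^{(\kappa/2-1)t}dt .
$$
Consider the distribution $\Theta:=X\psi+J$ on $\pm\Gamma\backslash G$. Applying $X$ to the identity $e^{\kappa t/2}\psi(ga(t))-\psi(g)=\int_0^t\varphi(ga(r))e^{\kappa r/2}dr$, we find
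\begin{equation}\label{flow}
\Theta(ga(t))=e^{(1-\kappa/2)t}\Theta(g).
\end{equation}
On $G$, the distribution $\Theta$ differs from $X(u(gv_0))$ by a locally integrable function. So $\Theta|T_p-\nu_p\Theta$ is a locally integrable function on $\Gamma\backslash G$ satisfying \eqref{flow}. Since $\delta\ne2$, Poincar\'e recurrence forces it to vanish. Thus $\Theta|T_p=\nu_p\Theta$.

Next we show that $\Theta\ne0$. For almost every $g$ we have
$$
\int_0^\infty\hgt(ga(t))^{\delta/2}e^{(\delta/2-1)t}dt<\infty .
$$
For such $g$, the function $J(gn(x))$ is continuous in $x$, by dominated convergence and the relation $n(x)a(t)=a(t)n(e^{-t}x)$. If $X\psi=-J$, Fubini's theorem then shows that $\psi(gn(x))$ is $C^1$ in $x$ for almost every $g$. This gives $u\in W$, a contradiction.

The constant terms $N^{-1}\int_0^N\Theta(g_0n(x)g)dx$, for $g_0\in\SL_2(\Z)$, form an $E^\tau$-valued distribution $\Theta_0$ in the bottom row $(c,d)\in\R^2\setminus\{0\}$ of $g$. Put $(D_y\Theta_0)(c,d):=y^{-1/2}\Theta_0(y^{-1/2}c,y^{-1/2}d)$. By \eqref{hecke},
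$$
(A_qD_q+B_qD_{1/q})\Theta_0=\nu_q\Theta_0
$$
for all $q$. Fix $p\equiv1\ (N)$ and write $\nu_p=\beta+\beta^{-1}$ with $|\beta|\ge1$. Then $(D_p-\beta)(D_p-\beta^{-1})\Theta_0=0$.

Suppose first that $\Theta_0=0$, or that $|\beta|>1$ and $D_p\Theta_0=\beta^{-1}\Theta_0$. Convolve $\Theta$ on the right with any function in $C_c^\infty(G)$. Since $\psi$ and $J$ are integrable, the result and all its derivatives are $O(\hgt)$. Its constant terms are $O(\hgt^{1/2-\varepsilon})$ in the cusps. By (C) it is square integrable, and, being an eigenfunction of $T_p$, it is the sum of a cuspidal function and a constant. Not all these convolutions are constant, since by \eqref{flow} the non-zero distribution $\Theta$ is not constant. So $\Phi$ is cuspidal.

In the remaining case, one of $\Theta_0$ and $(D_p-\beta^{-1})\Theta_0$ is a non-zero distribution $\Theta_1$ with $D_p\Theta_1=\beta'\Theta_1$ and $|\beta'|\ge1$. It has the form $c\,\partial_d\psi_1+J_1$, with $\psi_1$ continuous and $J_1$ locally integrable. Approximating $\psi_1$ uniformly on compact sets by smooth functions, we obtain the following.

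$(\ast)$ Let $\eta_k$ be uniformly bounded test functions, supported in a fixed compact set and tending to $0$ almost everywhere. If $c\,\partial_d\eta_k$ is bounded in $L^1$, then $\langle\Theta_1,\eta_k\rangle\to0$.

Apply $(\ast)$ to $\eta(c,d)\rho(kcd)$, where $\eta$ is a test function and $\rho\in C_c^\infty(\R)$ equals $1$ near $0$. It follows that $\langle\Theta_1,\eta\rangle\ne0$ for some $\eta$ supported in $cd\ne0$. Lemma \ref{l1}, applied to $H(y):=\langle D_y\Theta_1,\eta\rangle$, shows that $\Phi$ is Eisenstein with $p^{\re s}=|\beta'|\ge1$. Finally, \eqref{flow} and $D_p\Theta_1=\beta'\Theta_1$ give $\Theta_1(c,d/p)=\beta'p^{(3-\kappa)/2}\Theta_1(c,d)$. Hence
$$
\langle\Theta_1,\eta(c,p^kd)\rangle=\big(\beta'p^{(1-\kappa)/2}\big)^k\langle\Theta_1,\eta\rangle .
$$
By $(\ast)$ this tends to $0$. So $\re s<(\delta-1)/2=\sigma+1$.
\end{proof}

\subsection{}\label{s4}
In this subsection $\delta>2$. Let $\mathcal Z$ be the space of germs at $\infty$ of elements of $V$ that are $C^1$ on $\R$. Let $\mathcal W\subset\mathcal Z$ consist of the germs of elements of $W$. Upper triangular matrices act on both spaces.

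If $h\in\mathcal Z$ vanishes at $\infty$, that is, $h(x)=o(|x|^\delta)$, we attach to it the function
$$
\mu(x):=|x|^{2-\kappa}h'(x).
$$
In the coordinate $t=1/x$, the germ is $\tilde h(t)=|t|^\kappa h(1/t)$, and $\tilde h'(t)=\kappa\tilde h(t)/t-\mu(1/t)$. From this, and by integrating $h'$, we obtain:

$(\dag)$ The germ $h$ lies in $\mathcal W$ if and only if $\mu(x)$ has a limit as $|x|\to\infty$. For $h\in W$ vanishing on $x\le1$, we have $\|h\|_1\asymp\sup|\mu|$.

In particular, periodic $C^1$ functions lie in $\mathcal W$. Multiples of $\sgn(x)|x|^{\kappa-1}$ give the constant functions $\mu$. Put $\zeta:=(\kappa-3)/2$, so that $\re\zeta=\sigma$. In terms of $\mu$, the operators \eqref{hecke} on $\mathcal Z\otimes E$ are
\begin{equation}\label{mu}
\begin{aligned}
(S_p\mu)(x)&=p^\zeta A_p\mu(px),\\
(L_p\mu)(x)&=p^{-\zeta-1}\sum_{j=0}^{p-1}\Big|1+\frac{Nj}{x}\Big|^{\kappa-2}B_p\,\mu\Big(\frac{x+Nj}{p}\Big).
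\end{aligned}
\end{equation}

\begin{dfn}
Let $Q^\partial$ be the space of $h\in(\mathcal Z/\mathcal W)\otimes E$ with $h|n(1)=\tau h$. Let $\mathcal A$ consist of $1$ and the matrices $\mat{a}{b}{c}{d}\in\SL_2(\Z)$ with $0\le a<c$. For $h=(h_g)\in V\otimes E$ vanishing on $[-3,3]$, put
$$
\Pi h:=\sum_{\gamma\in\mathcal A}h_{\gamma^{-1}}|\gamma .
$$
\end{dfn}

The set $\mathcal A$ represents $\pm n(\Z)\backslash\SL_2(\Z)$, and $|\re\gamma i|\le2$ for $\gamma\in\mathcal A$. The series converges by the next lemma.

\begin{lem}\label{l3}
Let $r\in\{0,1\}$. For $\gamma\in\mathcal A$, let $f_\gamma\in V$ be of class $C^r$ and vanish on $[-3,3]$, with $\|f_\gamma\|_r\le1$. Then the sum of the $f_\gamma|\gamma$ over $C\le c^2+d^2<2C$ has norm $\|\cdot\|_r\ll C^{r-\delta/2}$.
\end{lem}

\begin{proof}
Write $\gamma=n(x)a(-t)k$ with $|x|\le2$, $e^t=c^2+d^2$ and $k\in\mathrm{SO}_2(\R)$. For any $f\in V$ we have $(f|a(-t))(v_1,v_2)=e^{-\kappa t/2}f(v_1,e^tv_2)$. So $f_\gamma|\gamma$ has norm $O(C^{r-\delta/2})$ and is supported within $O(1/C)$ of the direction $(d,-c)$. These directions are $1/(2C)$-separated, so the supports have bounded overlap.
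\end{proof}

\begin{prop}\label{p4}
There is an isomorphism $Q\cong Q^\partial$ under which $T_p$ becomes $S_p+L_p$ and $\langle p\rangle$ becomes $A_pB_p$. Its inverse is induced by $\Pi$.
\end{prop}

\begin{proof}
Say that $f\in V$ has \emph{singular part} $h\in\mathcal Z/\mathcal W$ if, for a suitable representative, $f-h$ agrees for large $|x|$ with a continuous function of integer period. The singular part is unique if it exists, because periodic $C^1$ functions lie in $\mathcal W$. Taking it is linear, annihilates $W$, and commutes with rational upper triangular matrices.

Let $u$ represent an element of $Q$, let $g\in\SL_2(\Z)$, and let $l$ be the width of $g\infty$. Then $w:=u|gn(l)-u|g\in W$. Choose $h_g\in C^1(\R)$ with $h_g(x+l)-h_g(x)=w(x)$; this is possible by splitting $w$ into two functions supported on half-lines. Then $u|g-h_g$ has period $l$, so $u|g$ has singular part $h_g$. The map $u\mapsto(h_g)$ sends $Q$ to $Q^\partial$, and it transforms the operators as stated by \eqref{hecke}.

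If every $h_g$ lies in $\mathcal W$, then $h_g\in W$, and in \ref{s2} we may take $w_0=-h_g$ at the cusp $g\infty$. This gives $f=0$ at every cusp, so $u\in W$ by Lemma \ref{l2} (3). The map is thus injective.

Conversely, represent an element of $Q^\partial$ by $h\in V\otimes E$ which is $C^1$ on $\R$ and vanishes on $[-3,3]$. By Lemma \ref{l3}, $\Pi h$ modulo $W$ does not depend on this choice. Fix $g\in\SL_2(\Z)$. For $\gamma\in\mathcal A$ write $\gamma g=\pm n(j)\gamma'$ with $\gamma'\in\mathcal A$. The integers $j$ are bounded, since $\gamma gi$ is at bounded distance from $\gamma i$ and $\im\gamma i\le1$. The differences $h_{g'n(-j)}|n(j)-h_{g'}$, for $g'\in\SL_2(\Z)$, therefore form a finite subset of $W$. They vanish on $[-3,3]$ if $h$ is chosen to vanish on a large enough interval. So Lemma \ref{l3} gives
$$
(\Pi h)|g\equiv\sum_{\gamma\in\mathcal A}h_{g\gamma^{-1}}|\gamma\pmod W .
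$$
For $g\in\Gamma$ the right side is $\Pi h$, so $\Pi h$ represents an element of $Q$. For any $g$, the terms with $\gamma\ne1$ are permuted by $n(N)$. So the singular part of $(\Pi h)|g$ is $h_g$.
\end{proof}

\begin{prop}\label{p5}
Every Eisenstein system with $\re s\ge0$ and $\sigma<\re s<\sigma+1$ occurs in $Q$. Any other system occurring in $Q$ is $|\sigma|$-bounded if $\sigma\le0$, and $\sigma$-pure if $\sigma>0$.
\end{prop}

\begin{proof}
We work in $Q^\partial$. Let $\ee\in E^\tau$ be a joint eigenvector with characters $(\chi_1,\chi_2)$. Put $h(x):=x^{s+(\kappa+1)/2}\ee$ for $x>0$ and $h(x):=0$ for $x<0$. For $x>0$, $\mu$ is a non-zero multiple of $x^{s-\zeta}\ee$, and $0<\re(s-\zeta)<1$. So $\mu$ is unbounded, while $\mu(x)/x\to0$ and $\mu(x+b)-\mu(x)\to0$ for fixed $b$. By $(\dag)$ and \eqref{mu}, $h$ is a non-zero eigenvector with the required system.

Now let $h\in\mathcal Z\otimes E$ represent any eigenvector, with character $\chi$. Subtracting a multiple of $|x|^\kappa$, we may assume that $h(x)=o(|x|^\delta)$. If for every $p$ we have $|\beta_p|\le p^{-\sigma}$ or $|\beta_p|=p^\sigma$, we are done, since $|\beta_p|\ge1$. So fix $p$ such that $\beta:=\beta_p$ satisfies
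$$
|\beta|>p^{-\sigma},\qquad|\beta|\ne p^\sigma .
$$
Modulo $\mathcal W\otimes E$ we have $L_pS_ph=p^{-1}\sum_jA_pB_ph|n(Nj)\equiv\chi(p)h$. Therefore
$$
(L_p-\beta)(S_p-\beta)h\equiv\big(\chi(p)-\beta\nu_p+\beta^2\big)h=0 .
$$
Put $\mu_1:=(S_p-\beta)\mu$. By $(\dag)$, $(L_p-\beta)\mu_1$ has a limit. Since $p^{-\zeta}B_p-\beta$ is invertible, there is $\ee\in E$ with $(L_p-\beta)(\mu_1-\ee)\to0$. By \eqref{mu} there is $\theta<1$ such that, for large $|x|$,
$$
|\mu_1(x)-\ee|\le\theta\max_j\Big|\mu_1\Big(\frac{x+Nj}{p}\Big)-\ee\Big|+o(1).
$$
This shows first that $\mu_1$ is bounded and then that $\mu_1\to\ee$.

The operator $p^\zeta A_p-\beta$ is also invertible. After subtracting a multiple of $\sgn(x)|x|^{\kappa-1}$ from $h$, we therefore have
$$
K\mu(px)-\mu(x)\to0,\qquad K:=\beta^{-1}p^\zeta A_p .
$$
The operator $K$ multiplies norms by $r:=p^\sigma/|\beta|\ne1$. If $r>1$, then $\mu\to0$, which is impossible as $h\notin\mathcal W\otimes E$. So $r<1$. By telescoping,
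$$
\mu_\infty(x):=\lim_{k\to\infty}K^k\mu(p^kx)
$$
exists locally uniformly on $\R\setminus\{0\}$, and $\mu-\mu_\infty\to0$ as $|x|\to\infty$. In particular $\mu_\infty\ne0$. Also $K\mu_\infty(px)=\mu_\infty(x)$.

By $(\dag)$, the functions $|1+1/x|^{\kappa-2}\mu(x+1)-\tau\mu(x)$ and $(S_q+L_q-\nu_q)\mu$ are bounded for large $|x|$. Evaluate them at $p^kx$ and apply $K^k$. Let $k\to\infty$ through values with $p^k\equiv1\ (N)$, so that $K^k$ is a scalar. We obtain
$$
\tau\mu_\infty=\mu_\infty,\qquad q^\zeta A_q\mu_\infty(qx)+q^{-\zeta}B_q\mu_\infty(x/q)=\nu_q\mu_\infty(x).
$$
Lemma \ref{l1} applies to $H(y):=y^\zeta\mu_\infty(\pm y)$ for a suitable sign. So $\Phi$ is Eisenstein with $p^{\re s}=|\beta|$, whence $\re s\ge0$ and $\re s>\sigma$.

Finally, choose $x_1,x_2$ of the same sign with $\int_{x_1}^{x_2}|x|^{\kappa-2}\mu_\infty(x)dx\ne0$. Then $|h(p^kx_2)-h(p^kx_1)|\asymp p^{k(\delta-1)}r^{-k}$. This must be $o(p^{k\delta})$. Hence $r^{-1}<p$, that is, $\re s<\sigma+1$.
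\end{proof}

\subsection{}\label{s5}
We now construct the systems in $(c)$ and $(d)$ of Theorem \ref{t2}. Here $\kappa$ is allowed to vary in the half plane $\re\kappa\ge1$, and we identify $W$ with $C^1(\R/\pi\Z)$. Fix representatives $\alpha_i$ for each $T_p$, so that $w|T_p$ is defined for all $w\in V$.

\begin{dfn}
Let $\Sigma$ be the set of pairs $(\kappa,\Phi)$ such that, on $W$, the norm $\|w\|_1$ is not bounded by a constant times any finite sum of the seminorms
\begin{equation}\label{semi}
\|w\|_0,\qquad\|w|\gamma-w\|_1\ \ (\gamma\in\Gamma),\qquad\|w|T_p-\nu_pw\|_1\ \ (p\nmid N).
\end{equation}
\end{dfn}

\begin{lem}\label{l4}
The set $\Sigma$ is closed in the product topology. If $(\kappa,\Phi)\in\Sigma$, then $\Phi$ occurs in $Q$, with infinite multiplicity.
\end{lem}

\begin{proof}
The operators in \eqref{semi} depend continuously on $\kappa$ and $\nu_p$ in the operator norm of $C^1(\R/\pi\Z)$. So a bound for $\|w\|_1$ by finitely many seminorms persists in a neighbourhood of $(\kappa,\Phi)$.

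Let $\mathcal F$ be the space of $u\in V$ such that all $u|\gamma-u$ and all $u|T_p-\nu_pu$ lie in $W$. It is a Fr\'echet space under the seminorms \eqref{semi}. The inclusion $W\to\mathcal F$ is continuous, and $\mathcal F/W$ is the $\Phi$-eigenspace of $Q$. If this space were finite-dimensional, the open mapping theorem would make the inclusion a homeomorphism onto its image. Then $(\kappa,\Phi)\notin\Sigma$.
\end{proof}

\begin{prop}\label{p6}
Suppose that $-1/2\le\sigma\le0$ and $\Phi$ is $|\sigma|$-bounded, or that $\sigma>0$ and $\Phi$ is $\sigma$-pure. Then $(\kappa,\Phi)\in\Sigma$.
\end{prop}

\begin{proof}
Let $\chi$ be the character in question. It suffices to treat the following two cases:

(i) $\sigma\ge0$, and $\nu_p=\chi(p)p^{\zeta+it}+p^{-\zeta-it}$ for all $p$, with $t\in\R$;

(ii) $-1/2<\sigma<0$, and $|\beta_p|<p^{-\sigma}$ for all $p$.

\noindent Indeed, $\Sigma$ is closed. By Kronecker's theorem, the systems (i) are dense among the $\sigma$-pure systems with character $\chi$, and $0$-bounded means $0$-pure. If $-1/2\le\sigma<0$, the given pair is a limit of pairs of type (ii): replace $\beta_p$ by $\beta_p|\beta_p|^{-\varepsilon}$ and $\kappa$ by $\kappa+\varepsilon|\sigma|$.

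In both cases $\delta>2$. Fix a finite set $\mathcal S$ of primes not dividing $N$. In case (i), put $\mu_0(x):=x^{it}$. In case (ii), put
$$
\mu_0(x):=\sum_{k\ge1}\nu(k)k^\zeta e^{2\pi ikx},\quad\text{where}\quad\sum_k\frac{\nu(k)}{k^{s}}=\prod_{p\in\mathcal S}\big(1-\nu_pp^{-s}+\chi(p)p^{-2s}\big)^{-1}.
$$
This Fourier series converges absolutely, since $|\beta_p|p^\sigma<1$, and its sum is not zero. In both cases $\mu_0$ is bounded, and as $x\to+\infty$ we have $\mu_0(x+1)-\mu_0(x)\to0$ and
$$
\chi(p)p^\zeta\mu_0(px)+p^{-\zeta-1}\sum_{j=0}^{p-1}\mu_0\Big(\frac{x+Nj}{p}\Big)-\nu_p\mu_0(x)\to0\qquad(p\in\mathcal S).
$$
In case (ii) both expressions vanish identically.

Choose $0\ne\rho\in C_c^\infty((1,2))$. For large $M$, let $h_M\in W$ vanish for $x\le1$ and satisfy $h_M'(x)=x^{\kappa-2}\mu_0(x)\rho(M^{-1}\log x)$ for $x>1$. Define $\ee\in E^\tau$ by $\ee(0,d):=\chi(d)$ and $\ee(c,d):=0$ for $c\not\equiv0$. Then $A_p\ee=\chi(p)\ee$ and $B_p\ee=\ee$. By $(\dag)$ and \eqref{mu}, we have $\|h_M\|_1\asymp1$, while
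$$
\|h_M\|_0,\qquad\|h_M|n(1)-h_M\|_1,\qquad\|(S_p+L_p-\nu_p)(h_M\ee)\|_1\quad(p\in\mathcal S)
$$
tend to $0$ as $M\to\infty$. Put $w_M:=\Pi(h_M\ee)\in W$.

Let $\mathcal Y$ be the space of $h\in V$ that vanish for $x\le x_0$ and satisfy $h|n(1)-h\in W$, where $x_0$ is large in terms of $\mathcal S$ and $N$. It is a Banach space under $\|h\|_0+\|h|n(1)-h\|_1$, and its elements are $C^1$ on $\R$. For $\gamma\in\Gamma$ and $p\in\mathcal S$, the maps
$$
h\mapsto\Pi(h\ee)|\gamma-\Pi(h\ee),\qquad h\mapsto\Pi(h\ee)|T_p-\Pi\big((S_p+L_p)(h\ee)\big)
$$
are continuous from $\mathcal Y$ to $V$. They take values in $W$ by Proposition \ref{p4}. By the closed graph theorem they are continuous into $W$. Now $h_M\to0$ in $\mathcal Y$, and $\Pi$ is bounded for both norms by Lemma \ref{l3}. So all seminorms \eqref{semi} of $w_M$, with $p$ restricted to $\mathcal S$, tend to $0$.

It remains to see that $\|w_M\|_1\gg1$. The terms of $\Pi(h_M\ee)$ with $c^2+d^2\ge C$ contribute $O(C^{1-\delta/2})$, uniformly in $M$. For large $M$, the finitely many other terms have disjoint supports, because the support of $h_M$ shrinks to $\infty$. One of these terms is $h_M$. Taking $C$ large finishes the proof.
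\end{proof}

\subsection{}\label{s6}
The only point left open is the upper bound on the line $\delta=2$.

\begin{prop}\label{p7}
If $\delta=2$, then every system occurring in $Q$ is $\frac12$-bounded.
\end{prop}

\begin{proof}
Let $\mathfrak F$ be the standard fundamental domain of $\SL_2(\Z)$. Call a map $\Psi$ from $\HH$ to the Banach space $V$ or $W$ \emph{tame} if it is bounded on $g\mathfrak F$ for each $g\in\SL_2(\Z)$. For $\alpha\in\GL_2^+(\Q)$, finitely many of these sets cover $\alpha\mathfrak F$. So the tame maps form a $\GL_2^+(\Q)$-module under $(\Psi|\alpha)(z):=\Psi(\alpha z)|\alpha$.

Let $\Psi$ be tame and $\Gamma$-invariant. Modulo $\Gamma$ on the left, we can write $\alpha=(\det\alpha)^{1/2}gn(x)a(t)k$, with $g$ in a fixed finite subset of $\SL_2(\Z)$, $x+ie^t\in\mathfrak F$ and $k\in\mathrm{SO}_2(\R)$. Here $e^t=\hgt(\alpha i)$. The norm of $a(t)$ on $V$ and on $W$ is $O(e^t)$, as $\delta=2$. So $\|(\Psi|\alpha)(i)\|\ll(\det\alpha)^{-1/2}\hgt(\alpha i)$. Now $\hgt$ is at most a constant times the level one Eisenstein series with parameter $1+\varepsilon$. The eigenvalue of the usual operator $T_{p^k}$ on that series is $O(p^{k(1/2+\varepsilon)})$. Hence
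\begin{equation}\label{tame}
\|(\Psi|T_{p^k})(i)\|\ll_\varepsilon p^{k(1/2+\varepsilon)}.
\end{equation}

Let $u\in V\setminus W$ represent an eigenvector with character $\chi$. The map $P$ of \ref{s2} is tame with values in $W$, and $u+P$ is $\Gamma$-invariant. Let $\Psi$ be the $\chi$-component of $u+P$ under the diamond operators. Then $\Psi-u$ is still tame with values in $W$, and so is the invariant map $\Omega:=\Psi|T_p-\nu_p\Psi$.

Suppose that $|\beta_p|>p^{1/2}$. The recursion $T_pT_{p^k}=T_{p^{k+1}}+\langle p\rangle T_{p^{k-1}}$, together with \eqref{tame} for $\Psi$, gives
$$
\Psi(i)=-\sum_{k\ge0}\beta_p^{-k-1}(\Omega|T_{p^k})(i)
$$
in $V$. By \eqref{tame} for $\Omega$, the series converges in $W$. So $u\in W$, a contradiction.
\end{proof}

\subsection{}\label{s7}
{\it Proof of Theorem \ref{t2}:} By Proposition \ref{p1}, the systems in $H^1(\Gamma,W)$ are the Eisenstein systems of exponent $m+\lambda/2$ together with the systems in $Q$. For $\sigma<-1/2$, the latter are given by Propositions \ref{p2} and \ref{p3}. For $\sigma>-1/2$, they are given by Propositions \ref{p5} and \ref{p6} and Lemma \ref{l4}. For $\sigma=-1/2$, they are the $\frac12$-bounded systems, by Propositions \ref{p6} and \ref{p7} and Lemma \ref{l4}; these include the Eisenstein systems with $0\le\re s<1/2$. In every case infinitely many systems occur, so the dimension is infinite. \qed
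\medskip

\noindent{\it Proof of Theorem \ref{t1}:} (1) The eigenvalue of a cusp form is positive, so $\re\lambda<1$. For $m=1$ we thus have $\sigma<-1/2$, and $(b)$ applies. For $m\ge2$ we have $\sigma\ge0$. By (A), $\Phi$ is not Eisenstein and $|\nu_p|$ does not tend to infinity. This excludes $(a)$ and $(d)$. Condition $(c)$ says that $m=2$, that $\re\lambda=0$, and that $\Phi$ is $0$-bounded. A $0$-bounded system has $|\nu_p|\le2$. Conversely, we may assume that $F$ has a character $\chi$, and then $\nu_p=\chi(p)\overline{\nu_p}$. So $|\nu_p|\le2$ implies $|\beta_p|=1$.

(2) Applying \eqref{hecke} to the constant terms of $F$ shows that $\Phi$ is Eisenstein of exponent $\lambda/2$. Hence it is $t$-pure, with $t:=\re\lambda/2$, and the growth of the $\nu_p$ determines $t$. We have $\sigma=m-2+t$. For $m=2$, either $(c)$ or $(d)$ holds. For $m\ge3$, all systems in Theorem \ref{t2} have $|\nu_p|\gg p^{t+1}$ for large $p$, so $\Phi$ is not among them. For $m=1$ we have $t=\sigma+1$, which excludes $(a)$ and $(d)$, while (A) excludes $(b)$. Condition $(c)$ becomes $1/2\le t\le1-t$, that is, $\re\lambda=1$. \qed
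\medskip

\noindent{\bf Remarks:} Theorem \ref{t2} does not refer to $M_\lambda(N)$, so it also covers the normalization printed in \cite{K}. For forms of eigenvalue $1/4-\lambda^2$, part (1) of Theorem \ref{t1} holds unchanged, and the non-cuspidal systems occur for $m=2+\lfloor\re\lambda/2\rfloor$. With either normalization, the algebraicity alternative can be deleted from Kiming's theorem.

By Theorem \ref{t1}, the single value $m=2$ serves for all Maass eigenforms on $\Gamma$ if and only if the Maass cusp forms on $\Gamma$ satisfy Selberg's eigenvalue conjecture and the Ramanujan conjecture at the primes not dividing $N$. This is a reformulation of those conjectures and gives no new bound towards them.

We also prove nothing about the algebraicity of the $\nu_p$ for $\lambda=0$. Theorem \ref{t2} shows that occurrence in these cohomology groups does not single out that eigenvalue. The group $H^1(\Gamma,W_{0,1})$ contains the systems of the Maass cusp forms of every eigenvalue. The group $H^1(\Gamma,W_{0,2})$ contains every system with all $\nu_p\in[-2,2]$, whether algebraic or not.

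\end{document}
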